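\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Uniform Growth for Groups Acting on Cartan-Hadamard Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The subject of this paper is the growth of discrete isometry groups in negative curvature. Let $S$ be a finite generating set of a group $\Gamma$, and let $l_S$ be the word length with respect to $S\cup S^{-1}$. The entropy of $(\Gamma,S)$ and the algebraic entropy of $\Gamma$ are
$$
\Ent_S(\Gamma)=\lim_{m\to\infty}\frac1m\log\big|\{\gamma\in\Gamma : l_S(\gamma)\le m\}\big|\,,
\qquad
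\Ent(\Gamma)=\inf_S\Ent_S(\Gamma)\,.
$$
Exponential growth means that the first number is positive, and uniform exponential growth that the second one is. M.~Gromov \cite{Gr} asked whether the two properties are equivalent, and J.~S.~Wilson \cite{Wi} showed that they are not. They are equivalent for hyperbolic groups \cite{Ko}, for geometrically finite groups in pinched negative curvature \cite{AN} and for linear groups in characteristic zero \cite{EMO}.

Let $X$ be a Cartan-Hadamard manifold of dimension $n$ whose sectional curvature satisfies $-a^2\le K\le-1$. We give a short proof of the following theorem of G.~Besson, G.~Courtois and S.~Gallot.

\begin{theo}[\cite{BCG}]\label{main}
There is a constant $C(n,a)>0$ such that every finitely generated discrete group $\Gamma$ of isometries of $X$ is virtually nilpotent or satisfies $\Ent(\Gamma)\ge C(n,a)$.
\end{theo}

\begin{remark}
Torsion is allowed. The proof gives an explicit constant, larger than that of \cite{BCG}. It also gives the refinement found in \cite{BF}: two words of uniformly bounded length generate a free semigroup.
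\end{remark}

The original proof combines a case analysis on the types of the generators, a ping-pong lemma and a Lipschitz barycentre map from the Cayley graph to $X$. The simplest earlier proof known to us is that of E.~Breuillard and K.~Fujiwara \cite[Section 13]{BF}. Starting from the Margulis lemma, they show that
\begin{enumerate}
\item[(i)] every point of $X$ is moved far by some short word,
\item[(ii)] some short word moves every point of $X$ far,
\item[(iii)] this word and one of its conjugates produce a free semigroup.
\end{enumerate}
Each step has its own tool. For (i) it is a CAT(0) estimate \cite[Lemma 1.7]{BF}, which they relate to an argument of V.~Lafforgue in Hilbert space. For (ii) it is a Bochi-type inequality for Gromov hyperbolic spaces \cite[Theorem 1.4]{BF}, whose proof adapts the case of trees and uses a Helly-type theorem. For (iii) it is a ping-pong argument in Gromov hyperbolic spaces \cite[Section 11]{BF}. The first two are still the tools used in the recent paper \cite{FT}. An inequality related to (ii) is proved in \cite{OR}, and further results on free subgroups and semigroups can be found in \cite{BCGS}, \cite{DKL} and \cite{CS}.

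We keep the outline (i)--(iii), but replace the three tools by one elementary device: \emph{minimize a perturbed displacement function, and read angles off the first variation formula}. Steps (i) and (ii) both come from Lemma \ref{balanced}. For (iii), with two hyperbolic isometries $\alpha$ and $\beta$, we take the point of the axis of $\alpha$ at which the displacement of $\beta$ has slope $1$. This one equation gives all the angles needed for the ping-pong, whatever the relative position of the axes. No coarse hyperbolic geometry and no structure theory of elementary groups is needed, and elliptic and parabolic isometries are never discussed. We quote only the Margulis lemma, on which the earlier proofs also rest, and the textbook facts listed in Section \ref{prelim}. Unlike the argument of \cite{BF}, ours is specific to the Riemannian setting.

Some ingredients have close antecedents. Looking for a hyperbolic product of two generators at a point of almost minimal displacement is an idea of M.~Koubi \cite[Proposition 3.2]{Ko} (see also \cite[Section 3]{AN}), which extends a lemma of Serre on trees. The perturbation in Lemma \ref{balanced} is that of Ekeland's variational principle \cite{Ek}. Cones with vertex on an axis, and an inequality like (\ref{angle}) below, are used for ping-pong in the appendix of \cite{BCG}.

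\section{Preliminaries}\label{prelim}

We write $\rho$ for the distance of $X$. For an isometry $\gamma$ and a finite set $\Sigma$ of isometries, put
$$
d_\gamma(x)=\rho(x,\gamma x)\,,\qquad l(\gamma)=\inf_{x\in X}d_\gamma(x)\,,\qquad
L(\Sigma)=\inf_{x\in X}\max_{\gamma\in\Sigma}d_\gamma(x)\,.
$$
Note that $d_\gamma=d_{\gamma^{-1}}$. The set $\Sigma$ is symmetric if $\Sigma=\Sigma^{-1}$, and $\Sigma^k$ denotes the set of products of $k$ elements of $\Sigma$.

The following facts are standard, see \cite{BGS}. A geodesic line of $X$ is determined by its two endpoints at infinity. If $l(\gamma)>0$, then $\gamma$ is hyperbolic: it preserves exactly one geodesic line, its axis, and translates it by $l(\gamma)$. A discrete group of isometries acts properly: given $x$ and $R$, only finitely many of its elements satisfy $d_\gamma(x)\le R$.

The dimension and the lower curvature bound enter only through the next statement.

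\begin{theo}[Margulis lemma, {\cite[Section 8.3]{BGS}}]\label{margulis}
There is a constant $\mu(n,a)>0$ such that, for every discrete group $\Gamma$ of isometries of $X$ and every $x\in X$, the elements $\gamma\in\Gamma$ with $d_\gamma(x)\le\mu(n,a)$ generate a virtually nilpotent group.
\end{theo}

Let $p$ and $q$ be points at distances $r,s>0$ from $x$. Since $K\le-1$, comparison with the hyperbolic plane gives the law of cosines
\begin{equation}\label{cosines}
\cosh\rho(p,q)\ge\cosh r\cosh s-\sinh r\sinh s\,\cos\angle_x(p,q)\,.
\end{equation}
If $\angle_x(p,q)\ge\theta$ with $0<\theta\le\pi/2$, the right-hand side is at least $(1-\cos\theta)\cosh r\cosh s$. As $e^t/2\le\cosh t\le e^t$ for $t\ge0$, we then have
\begin{equation}\label{angle}
\rho(p,q)\ge r+s-\log\frac{4}{1-\cos\theta}\,.
\end{equation}
For $\theta=\pi/18$ the logarithm is less than $\log400<6$.

Suppose that a base point $x$ has been chosen. If $\gamma x\ne x$, let $u_\gamma\in T_xX$ be the unit vector pointing to $\gamma x$. The function $d_\gamma$ is smooth near $x$, and the first variation formula reads
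\begin{equation}\label{gradient}
\nabla d_\gamma(x)=-(u_\gamma+u_{\gamma^{-1}})\,.
\end{equation}
The two terms come from the two ends of the segment $[x,\gamma x]$, the second end being carried back to $x$ by $\gamma^{-1}$. We attach to $\gamma$ the cone
$$
\cC(\gamma)=\{y\ne x : \angle_x(y,\gamma x)<\pi/18\}\,.
$$
The cones $\cC(\gamma)$ and $\cC(\gamma')$ are disjoint as soon as $\angle(u_\gamma,u_{\gamma'})\ge\pi/9$.

\begin{lemma}\label{cone}
If $d_\gamma(x)\ge12$ and $y\notin\cC(\gamma^{-1})$, then
$$
\rho(x,\gamma y)\ge\rho(x,y)+6\qquad\text{and}\qquad\gamma y\in\cC(\gamma)\,.
$$
\end{lemma}

\begin{proof}
We have $\rho(x,\gamma y)=\rho(\gamma^{-1}x,y)\ge12+\rho(x,y)-6$, by (\ref{angle}) if $y\ne x$ and trivially if $y=x$. If $\gamma y$ were outside $\cC(\gamma)$, the same inequality for $\gamma^{-1}$ and $\gamma y$ would give $\rho(x,y)\ge\rho(x,\gamma y)+6$, a contradiction.
\end{proof}

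\section{Minimal displacement and short hyperbolic isometries}

In this section we carry out steps (i) and (ii). Both use a base point from which the largest displacements do not all point to the same side.

\begin{lemma}\label{balanced}
Let $\Sigma$ be a finite symmetric set of isometries with $L(\Sigma)>0$, and let $\eps>0$. There is a point $x\in X$ such that, for every unit vector $v\in T_xX$, some $\gamma\in\Sigma$ satisfies
$$
d_\gamma(x)\ge L(\Sigma)\qquad\text{and}\qquad\langle u_\gamma,v\rangle\le\eps\,.
$$
\end{lemma}

\begin{proof}
Put $F=\max_{\gamma\in\Sigma}d_\gamma$ and fix $o\in X$. The function $F+2\eps\rho(o,\cdot)$ tends to infinity at infinity, so it attains its minimum at some point $x$. Given $v$, put $x_t=\exp_x(tv)$. Then $F(x_t)\ge F(x)-2\eps t$ for $t\ge0$. As $\Sigma$ is finite, a single $\gamma\in\Sigma$ satisfies $d_\gamma(x_t)=F(x_t)$ along a sequence $t\downarrow0$, and hence also at $t=0$. Thus $d_\gamma(x)\ge L(\Sigma)$ and $\langle\nabla d_\gamma(x),v\rangle\ge-2\eps$. By (\ref{gradient}), either $\gamma$ or $\gamma^{-1}$ has the required properties.
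\end{proof}

\begin{proposition}\label{far}
Let $S$ be a finite symmetric set of isometries with $L(S)\ge\mu>0$, and put $\lambda=\log\cosh(\mu/2)$. Then $L(S^k)\ge k\lambda$ for every $k\ge1$.
\end{proposition}

\begin{proof}
Take the point $x$ given by Lemma \ref{balanced} for $S$ and $\eps=\tanh(\mu/4)$. Let $y\in X$, and let $v$ be the unit vector at $x$ pointing to $y$ (any unit vector if $y=x$). Choose $\sigma\in S$ with $r=d_\sigma(x)\ge\mu$ and $\langle u_\sigma,v\rangle\le\eps$. By (\ref{cosines}),
$$
\frac{\cosh\rho(\sigma x,y)}{\cosh\rho(x,y)}\ge\cosh r-\eps\sinh r
=\frac{\cosh(r-\mu/4)}{\cosh(\mu/4)}\ge\frac{\cosh(3\mu/4)}{\cosh(\mu/4)}\ge e^\lambda\,.
$$
Since $e^\lambda\cosh t\ge\cosh(t+\lambda)$, this gives $\rho(x,\sigma^{-1}y)\ge\rho(x,y)+\lambda$. So every point can be pushed $\lambda$ farther from $x$ by an element of $S$. Doing this $k$ times, starting from any $y$, we find $\gamma\in S^k$ with $d_\gamma(y)\ge\rho(x,\gamma y)-\rho(x,y)\ge k\lambda$.
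\end{proof}

\begin{proposition}\label{hyperbolic}
Let $\Sigma$ be a finite symmetric set of isometries with $L(\Sigma)\ge12$. Then some $\gamma\in\Sigma^2$ satisfies $l(\gamma)\ge12$.
\end{proposition}

\begin{proof}
Take the point $x$ given by Lemma \ref{balanced} for $\Sigma$ and $\eps=1/2$, and choose $\sigma\in\Sigma$ with $d_\sigma(x)\ge12$. For $v=u_\sigma$, the lemma provides $\tau\in\Sigma$ with $d_\tau(x)\ge12$ and $\angle(u_\sigma,u_\tau)\ge\pi/3$. In the list
$$
\cC(\sigma),\quad\cC(\sigma^{-1}),\quad\cC(\tau^{-1}),\quad\cC(\tau)
$$
the first and last cones are therefore disjoint. So are two consecutive ones, since the three angles between consecutive axes add up to at least $\pi/3$. Hence one of the pairs $(\alpha,\beta)=(\sigma,\sigma^{-1})$, $(\sigma,\tau)$, $(\tau,\tau^{-1})$ satisfies
$$
\cC(\alpha)\cap\cC(\beta)=\emptyset\qquad\text{and}\qquad\cC(\alpha^{-1})\cap\cC(\beta^{-1})=\emptyset\,.
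$$
Put $\gamma=\alpha\beta^{-1}$ and let $y\in X$. Exchanging $\alpha$ and $\beta$ does not change $d_\gamma$, so in estimating $d_\gamma(y)$ we may assume that $y\notin\cC(\beta)$. By Lemma \ref{cone}, the point $\beta^{-1}y$ lies in $\cC(\beta^{-1})$, hence outside $\cC(\alpha^{-1})$, and
$$
\rho(x,\alpha\beta^{-1}y)\ge\rho(x,\beta^{-1}y)+6\ge\rho(x,y)+12\,.
$$
Thus $d_\gamma(y)\ge12$.
\end{proof}

\section{A base point for the ping-pong}

We turn to step (iii). The two axes below may be far apart, stay close for a long time, or share an endpoint. The argument is the same in all cases.

\begin{proposition}\label{pingpong}
Let $\alpha$ and $\beta$ be isometries with $l(\alpha),l(\beta)\ge12$ and with distinct axes. After replacing one or both by their inverses if necessary, $\alpha$ and $\alpha\beta$ freely generate a free semigroup.
\end{proposition}

\begin{proof}
Since $\beta$ does not preserve the axis of $\alpha$, it moves one of its endpoints. Parametrize this axis by a unit speed geodesic $c$ with $\beta c(+\infty)\ne c(+\infty)$. Inverting $\alpha$ if necessary, assume that it translates $c$ in the positive direction.

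The ray $c_1$ from $c(0)$ to $\beta c(+\infty)$ makes a positive angle with $c$, and $\rho(c_1(t),\beta c(t))$ is bounded for $t\ge0$. By (\ref{angle}), $d_\beta(c(t))\ge2t-O(1)$ as $t\to+\infty$. The function
$$
t\longmapsto d_\beta(c(t))-t
$$
therefore tends to $+\infty$ at both ends of $\mathbb R$, and has a minimum at some $t_0$. Take $x=c(t_0)$ as base point. Then $\dot c(t_0)=u_\alpha=-u_{\alpha^{-1}}$, and (\ref{gradient}) gives
$$
\langle u_\beta,u_\alpha\rangle+\langle u_{\beta^{-1}},u_\alpha\rangle=-1\,.
$$
Each term is at least $-1$, so both are nonpositive. Inverting $\beta$ if necessary, the first is at least $-1/2$. Thus $u_\alpha$ makes an angle of at least $\pi/2$ with each of $u_{\alpha^{-1}}$, $u_\beta$, $u_{\beta^{-1}}$, and $\angle(u_\beta,u_{\alpha^{-1}})\ge\pi/3$.

Put $U=\cC(\alpha)$. As $U$ misses $\cC(\beta^{-1})$, Lemma \ref{cone} gives $\beta U\subset\cC(\beta)$. So $U$ and $\beta U$ are disjoint, and both miss $\cC(\alpha^{-1})$. By Lemma \ref{cone} again, $\alpha U$ and $\alpha\beta U$ are disjoint subsets of $U$.

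Now take two distinct positive words in the letters $\alpha$ and $\alpha\beta$, and cancel their common prefix. Either they begin with different letters and send $U$ to disjoint sets, or one is empty and the other sends $U$ to a proper subset of $U$. In both cases they are distinct isometries.
\end{proof}

\section{Proof of the main theorem}

We restate Theorem \ref{main} in its precise form. Put
$$
\mu=\mu(n,a)\,,\qquad\lambda=\log\cosh(\mu/2)\,,\qquad k=\lceil12/\lambda\rceil\,.
$$

\begin{theo}[Main theorem]
Let $\Gamma$ be a discrete group of isometries of $X$ which is not virtually nilpotent, and let $S$ be a finite generating set of $\Gamma$. Then two elements of word length at most $4k+2$ freely generate a free semigroup, and
$$
\Ent_S(\Gamma)\ge C(n,a):=\frac{\log2}{4k+2}\,.
$$
\end{theo}

\begin{remark}
Since $4k+2\le48/\lambda+6$, we have $C(n,a)\ge\min(1,\lambda)/78$, which is of order $\mu^2$ for small $\mu$. The constant in the arXiv version of \cite{BCG} is at most $\frac1{2000}\big(1-\frac{\cosh(\mu/4)}{\cosh(\mu/2)}\big)^4$, which is of order $\mu^8$ and never exceeds $\min(1,\lambda)/2000$.
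\end{remark}

\begin{proof}
We may assume that $S$ is symmetric, since this does not change $l_S$. Theorem \ref{margulis} gives $L(S)\ge\mu$, so $L(S^k)\ge12$ by Proposition \ref{far}. Proposition \ref{hyperbolic} then provides $\alpha\in S^{2k}$ with $l(\alpha)\ge12$. Let $A$ be its axis.

Suppose that $\Gamma$ preserves $A$, and fix $x\in A$. Every coset $\langle\alpha\rangle\gamma$ then contains an element moving $x$ by at most $l(\alpha)$. As the action is proper, $\langle\alpha\rangle$ has finite index in $\Gamma$, contrary to the hypothesis.

Hence $\sigma A\ne A$ for some $\sigma\in S$. Proposition \ref{pingpong} applies to $\alpha$ and $\beta=\sigma\alpha\sigma^{-1}$, whose axis is $\sigma A$. It yields two free generators of a semigroup, of word length at most $2k+(2k+2)$. For every $m$, the ball of radius $(4k+2)m$ in $\Gamma$ thus has at least $2^m$ elements, which gives the bound on $\Ent_S(\Gamma)$.
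\end{proof}

\begin{thebibliography}{BCGS}

\bibitem[AN]{AN} R.~C.~Alperin and G.~A.~Noskov, \emph{Nonvanishing of algebraic entropy for geometrically finite groups of isometries of Hadamard manifolds}, Internat. J. Algebra Comput. 15 (2005), 799--813; arXiv:math/0408160.

\bibitem[BGS]{BGS} W.~Ballmann, M.~Gromov and V.~Schroeder, \emph{Manifolds of nonpositive curvature}, Progress in Mathematics 61, Birkh\"auser, 1985.

\bibitem[BCG]{BCG} G.~Besson, G.~Courtois and S.~Gallot, \emph{Uniform growth of groups acting on Cartan-Hadamard spaces}, J. Eur. Math. Soc. 13 (2011), 1343--1371; arXiv:0810.3151.

\bibitem[BCGS]{BCGS} G.~Besson, G.~Courtois, S.~Gallot and A.~Sambusetti, \emph{Curvature-free Margulis lemma for Gromov-hyperbolic spaces}, arXiv:1712.08386.

\bibitem[BF]{BF} E.~Breuillard and K.~Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier 71 (2021), 317--391; arXiv:1804.00748.

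\bibitem[CS]{CS} N.~Cavallucci and A.~Sambusetti, \emph{Discrete groups of packed, non-positively curved, Gromov hyperbolic metric spaces}, arXiv:2102.09829.

\bibitem[DKL]{DKL} S.~Dey, M.~Kapovich and B.~Liu, \emph{Ping-pong in Hadamard manifolds}, M\"unster J. Math. 12 (2019), 453--471.

\bibitem[Ek]{Ek} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.

\bibitem[EMO]{EMO} A.~Eskin, S.~Mozes and H.~Oh, \emph{On uniform exponential growth for linear groups}, Invent. Math. 160 (2005), 1--30.

\bibitem[FT]{FT} K.~Fujiwara and R.~Tanaka, \emph{Drift and joint minimal displacement for groups acting on hyperbolic spaces}, arXiv:2610.19787.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Structures m\'etriques pour les vari\'et\'es riemanniennes}, edited by J.~Lafontaine and P.~Pansu, CEDIC, Paris, 1981.

\bibitem[Ko]{Ko} M.~Koubi, \emph{Croissance uniforme dans les groupes hyperboliques}, Ann. Inst. Fourier 48 (1998), 1441--1453.

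\bibitem[OR]{OR} E.~Oreg\'on-Reyes, \emph{Properties of sets of isometries of Gromov hyperbolic spaces}, Groups Geom. Dyn. 12 (2018), 889--910; arXiv:1606.01575.

\bibitem[Wi]{Wi} J.~S.~Wilson, \emph{On exponential growth and uniformly exponential growth for groups}, Invent. Math. 155 (2004), 287--303.

\end{thebibliography}

\end{document}
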